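\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,paralist}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ind}{\mathrm{I}}

\begin{document}

\title{Fair splittings by independent sets from a single affine map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Black, Cetin, Frick, Pacun, and Setiabrata found two topological conditions under which a graph with a partitioned vertex set has $q$ disjoint independent sets that share every part almost fairly. We prove both results at once by reading off which coordinates of one explicit affine map are positive. The argument uses no general position, no constraint functions, and no subdivisions. It needs a weaker hypothesis, and the splitting it produces is fair rather than almost fair. We also give a short self-contained proof of the extension in which a path is added to the graph.
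\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite graph with vertex set $V = V_1 \sqcup \dots \sqcup V_m$, and let $S_1, \dots, S_q \subset V$ be pairwise disjoint. These sets form a \emph{fair splitting} if each of them has at least $\lfloor \frac{|V_j|}{q} \rfloor$ vertices in each~$V_j$. They form an \emph{almost fair splitting} if each of them has at least $\lfloor \frac{|V_j|+1}{q} \rfloor - 1$ vertices in each~$V_j$, and no $V_j$ has more than $q-1$ uncovered vertices. A splitting is \emph{balanced} if the sizes of any two $S_i$ differ by at most one. The problem is to find such splittings in which every $S_i$ is independent in~$G$.

Aharoni et al.~\cite{aharoni} asked how well a single independent set can represent all parts. Alishahi and Meunier~\cite{AM} proved that a path always has a balanced almost fair splitting by two independent sets. Black, Cetin, Frick, Pacun, and Setiabrata~\cite{BCFPS} then treated arbitrary graphs by way of the independence complex~$\Ind(G)$. Call $p$ a \emph{$q$-fold point} of a map $F$ on $\Ind(G)$ if there are $q$ pairwise disjoint faces whose images all contain~$p$. The main results of~\cite{BCFPS} are the following; the notation is explained in Section~\ref{sec:prel}.

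\begin{theorem}[{Black et al.~\cite[Theorems 1.1 and 1.2]{BCFPS}}]
\label{thm:old}
Let $G$ be a graph with vertex set $V = V_1 \sqcup \dots \sqcup V_m$, and fix integers $q \ge 2$ and $n \ge m+1$.
\begin{compactenum}[(a)]
\item Assume that $|V| = (q-1)n+1$, that $q$ divides each $|V_j|+1$, and that every continuous map $\Ind(G) \longrightarrow \R^{n-1}$ has a $q$-fold point. Then $G$ has a balanced almost fair splitting by $q$ independent sets.
\item Assume that $|V| \le (q-1)n+1$, that each $V_j$ has at least $q-1$ elements, and that no $\mathfrak S_q$-equivariant map $\Ind(G)^{*q}_\Delta \longrightarrow S(W_q^{\oplus n})$ exists. Then $G$ has an almost fair splitting by $q$ independent sets.
\end{compactenum}
\end{theorem}

The proofs in~\cite{BCFPS}, which are the only ones we know of, play two bounds against each other. A map in strong general position bounds $|\bigcup_i S_i|$ from below, while $m$ constraint maps bound the numbers $|S_i \cap V_j|$ from above. For~(a) the constraints are those of Blagojevi\'c, Frick, and Ziegler~\cite{BFZ}. For~(b) they are equivariant maps built on the barycentric subdivision of a deleted join, whose zeros are located by an analysis of chains of faces~\cite[Lemma~4.2]{BCFPS}. We dispense with both bounds and prove a stronger statement.

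\begin{theorem}
\label{thm:main}
Let $q \ge 2$ and $n \ge 1$ be integers, and let $G$ be a graph with vertex set $V = V_1 \sqcup \dots \sqcup V_m$, where $|V| \le (q-1)n+1$. Assume that every affine map $\Ind(G) \longrightarrow \R^{n-1}$ has a $q$-fold point. Then there are pairwise disjoint independent sets $S_1, \dots, S_q$ with
\[
|S_i \cap V_j| = \Big\lfloor \frac{|V_j|}{q} \Big\rfloor \qquad \text{for all $i$ and $j$.}
\]
\end{theorem}

To prove this we cut the parts $V_j$ into blocks of size~$q$, link these by further blocks, and send each vertex to the normalized incidence vector of the blocks containing it. At a $q$-fold point of this map every block is shared evenly among the $q$ faces.

Normalized incidence vectors were used in this way by Tverberg~\cite{tverberg1971} to prove Lindstr\"om's theorem~\cite{lindstrom} that $(q-1)n+1$ nonempty subsets of an $n$-set include $q$ disjoint nonempty subfamilies with equal unions. Point sets whose Tverberg partitions are dictated by the signs of coordinates appear in work of Sierksma (see~\cite[Section~1.3]{BLN}) and White~\cite{white}. Chains of blocks overlapping in one element define the colorful partitions of Bukh, Loh, and Nivasch~\cite{BLN}. Our contribution is the observation that any connected system of blocks can be prescribed, so that the blocks can be fitted to the given partition.

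Besides Theorem~\ref{thm:old} we obtain the following:
\begin{compactenum}[(1)]
\item Black et al.\ extend Theorem~\ref{thm:old}(b) to the union of $G$ with a path, relying on their Lemma~4.2 and on a theorem from~\cite{BLN}. A separate short argument proves this extension without invoking either result; see Theorem~\ref{thm:path}.
\item For prime powers~$q$, graphs satisfying Engstr\"om's sparsity condition have balanced fair splittings by $q$ independent sets, whatever the sizes of the parts; see Theorem~\ref{thm:sparse}.
\end{compactenum}

Section~\ref{sec:prel} fixes notation, and Section~\ref{sec:example} illustrates the argument on seven vertices. Theorems~\ref{thm:main} and~\ref{thm:old} and Item~(1) are proved in Section~\ref{sec:main}, and Item~(2) in Section~\ref{sec:consequences}. Section~\ref{sec:rem} comments on other simplicial complexes.

\section{Preliminaries}
\label{sec:prel}

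Everything in this section is standard and can be found in Matou\v sek's book~\cite{matousek}.

\medskip
\noindent
\textbf{Simplices and independence complexes.} The simplex $\Delta^V$ consists of all $x \colon V \longrightarrow [0,1]$ with $\sum_v x(v) = 1$. The \emph{support} of $x$ is the nonempty set $\{v : x(v) > 0\}$. We identify $S \subset V$ with the face of all points whose support lies in~$S$. The \emph{independence complex} $\Ind(G) \subset \Delta^V$ consists of the points whose support spans no edge of~$G$. A map $F$ on $\Delta^V$ or $\Ind(G)$ is \emph{affine} if $F(x) = \sum_v x(v)F(v)$ for all~$x$. A map $F$ on $\Ind(G)$, affine or not, has a $q$-fold point exactly when $F(x_1) = \dots = F(x_q)$ for some $x_1, \dots, x_q \in \Ind(G)$ with pairwise disjoint supports.

\medskip
\noindent
\textbf{Deleted joins and equivariant maps.} The points of the \emph{deleted join} $\Ind(G)^{*q}_\Delta$ are the formal convex combinations $\lambda_1x_1 + \dots + \lambda_qx_q$ of points $x_i \in \Ind(G)$ with pairwise disjoint supports, where terms with $\lambda_i = 0$ are disregarded. Let $W_q^{\oplus n} = \{(y_1, \dots, y_q) \in (\R^n)^q : \sum_i y_i = 0\}$, and let $S(W_q^{\oplus n})$ be its unit sphere. The symmetric group $\mathfrak S_q$ acts on these spaces by permuting the indices. A continuous map is \emph{equivariant} if it commutes with the actions. These notions enter only through the usual test map, which also appears in~\cite[Remark~4.5]{BCFPS}.

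\begin{lemma}
\label{lem:test}
If no $\mathfrak S_q$-equivariant map $\Ind(G)^{*q}_\Delta \longrightarrow S(W_q^{\oplus n})$ exists, then every continuous map $F \colon \Ind(G) \longrightarrow \R^{n-1}$ has a $q$-fold point.
\end{lemma}

\begin{proof}
Put $y_i = (\lambda_i, \lambda_iF(x_i)) \in \R^n$ and $\bar y = \frac1q \sum_i y_i$. The map $\lambda_1x_1 + \dots + \lambda_qx_q \mapsto (y_1 - \bar y, \dots, y_q - \bar y)$ to $W_q^{\oplus n}$ is equivariant. It has a zero, as otherwise dividing by the norm would give an equivariant map to the sphere. At a zero all $\lambda_i$ equal~$\frac1q$, and $F(x_1) = \dots = F(x_q)$.
\end{proof}

\section{Seven points in a triangle}
\label{sec:example}

Let $q = n = 3$, $V_1 = \{1,2,3\}$, and $V_2 = \{4,5,6,7\}$. We look for three disjoint independent sets that each take one vertex from $B_1 = \{1,2,3\}$ and one from $B_2 = \{5,6,7\}$. Link these two blocks by $B_3 = \{3,4,5\}$. In a triangle with corners $e_1, e_2, e_3$ place the vertices $1$ and $2$ at~$e_1$, the vertices $6$ and $7$ at~$e_2$, and the vertex $4$ at~$e_3$. Place $3$ at the midpoint of $e_1e_3$ and $5$ at the midpoint of~$e_2e_3$. Then $B_\ell$ consists of the vertices that are not on the side opposite~$e_\ell$.

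Suppose that a point $p$ is a convex combination, with positive coefficients, of each of three disjoint independent sets. If $p$ is on the side opposite~$e_\ell$, then none of the sets meets~$B_\ell$. Otherwise all three meet~$B_\ell$, and so they use it up, taking one vertex each. Some block is of the second kind, and this property passes to every block overlapping it. Thus all three blocks are shared evenly.

\section{Proof of the main result and an extension}
\label{sec:main}

The general case differs from the example only in the number and size of the blocks.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The blocks.} In each $V_j$ choose $\lfloor |V_j|/q \rfloor$ disjoint subsets of size~$q$, and call all these sets $B_1, \dots, B_r$. Obtain $U$ from $V$ by deleting all but one vertex of each of them. Then
\[
1 \le |U| = |V| - (q-1)r \le (q-1)(n-r)+1.
\]
So $r \le n$, and we can list the elements of $U$ as $u_0, u_1, \dots, u_{(q-1)(n-r)}$, with repetitions if necessary. Put
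\[
B_{r+k} = \{u_t : (q-1)(k-1) \le t \le (q-1)k\} \qquad \text{for } 1 \le k \le n-r.
\]
The blocks $B_1, \dots, B_n$ have size at most~$q$, cover~$V$, and form a connected hypergraph. Indeed, if $r < n$, then $B_{r+1}, \dots, B_n$ cover~$U$, each of them meets the next, and each of $B_1, \dots, B_r$ meets~$U$. If $r = n$, then $|U| = 1$, so $n = 1$ and $B_1 = V$.

\emph{The map.} Let $d(v) \ge 1$ be the number of blocks containing~$v$, and define $F = (F_1, \dots, F_n)$ on $\Ind(G)$ by
\[
F_\ell(x) = \sum_{v \in B_\ell} \frac{x(v)}{d(v)}.
\]
Since $\sum_\ell F_\ell(x) = 1$, this is an affine map to a hyperplane of~$\R^n$, which we identify with~$\R^{n-1}$. Hence $F(x_1) = \dots = F(x_q)$ for some points $x_i$ whose supports $T_1, \dots, T_q$ are pairwise disjoint independent sets.

Now $F_\ell(x_i) > 0$ if and only if $T_i$ meets~$B_\ell$. So a block that meets $T = \bigcup_i T_i$ meets every~$T_i$. Having at most $q$ elements, it then consists of exactly one vertex from each~$T_i$, and in particular it lies in~$T$. As $T$ is nonempty and the hypergraph is connected, this applies to every block. The sets $S_i = T_i \cap (B_1 \cup \dots \cup B_r)$ therefore have exactly $\lfloor |V_j|/q \rfloor$ vertices in each~$V_j$.
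\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:old}]
Affine maps are continuous, so Theorem~\ref{thm:main} applies: directly in case~(a), and by Lemma~\ref{lem:test} in case~(b). The resulting sets all have the same size. Each has $\lfloor \frac{|V_j|}{q} \rfloor \ge \lfloor \frac{|V_j|+1}{q} \rfloor - 1$ vertices in~$V_j$, and together they miss $|V_j| - q\lfloor \frac{|V_j|}{q} \rfloor \le q-1$ vertices of~$V_j$.
\end{proof}

\begin{remark}
The sets $T_i$ above cover~$V$. So $G$ also has a proper $q$-coloring whose color classes are a fair splitting.
\end{remark}

This completes the proof of the main results. We turn to the extension~\cite[Theorem~4.4]{BCFPS}, in which the sets must also be independent in a given path. Here a fair splitting need not exist, so a different argument is required. For example, the edgeless graph on $\{1,2,3,4\}$ satisfies the hypothesis of Theorem~\ref{thm:old}(b) for $q = 2$, $n = 3$, and the parts $\{1,3\}$ and $\{2,4\}$, by the Borsuk--Ulam theorem. But the path $1,2,3,4$ has no fair splitting of these parts by two independent sets.

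Given pairwise disjoint sets $S_1, \dots, S_q$ of integers, list their union in increasing order. A \emph{run} is a maximal stretch of this list that lies in a single~$S_i$. For $q=2$ the number of runs is the alternation number used in~\cite{AM}. The next lemma is modeled on the stretched diagonal of~\cite{BLN}, but the little we need has a direct proof.

\begin{lemma}
\label{lem:runs}
Let $V = \{1, \dots, N\}$ and $q \ge 2$. For each $d \ge 0$ there is an affine map $f \colon \Delta^V \longrightarrow \R^d$ such that any pairwise disjoint faces $S_1, \dots, S_q$ with $\bigcap_i f(S_i) \ne \emptyset$ have at least $(q-1)(d+1)+1$ runs.
\end{lemma}

\begin{proof}
For $d = 0$ this says that $q$ nonempty sets have at least $q$ runs. Suppose that $f$ works for~$d$, and define affine maps by $f_M(v) = (f(v), M^v)$ for integers $M \ge 2$. There are only finitely many tuples $(S_1, \dots, S_q)$. So if no $f_M$ works for $d+1$, then one tuple with at most $(q-1)(d+2)$ runs satisfies $\bigcap_i f_M(S_i) \ne \emptyset$ for infinitely many~$M$. For these $M$ choose points $x_i^M$ in the faces $S_i$ with a common image under~$f_M$.

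Let $t = \min_i \max S_i$. The last coordinate of the common image is at most~$M^t$, and so $\sum_{v > t} x_i^M(v) \le 1/M$ for all~$i$. Letting $M \to \infty$ along a subsequence on which all $x_i^M$ converge, we find points in the faces $S_i \cap \{1, \dots, t\}$ with a common image under~$f$. These truncated sets thus have at least $(q-1)(d+1)+1$ runs. Each of the $q-1$ sets $S_i$ that do not contain $t$ has an element larger than~$t$, and hence a further run. This gives at least $(q-1)(d+2)+1$ runs, a contradiction.
\end{proof}

By Lemma~\ref{lem:test}, the following statement contains~\cite[Theorem~4.4]{BCFPS}. The proof follows the counting scheme of~\cite{BCFPS} and the constraint method of~\cite{BFZ}. The difference is that we constrain only a subset of $V_j$ of convenient size, which makes the equivariant constraint maps unnecessary.

\begin{theorem}
\label{thm:path}
Let $q \ge 2$ and $n \ge m+1$, and let $G$ be a graph with vertex set $V = V_1 \sqcup \dots \sqcup V_m$, where $|V| \le (q-1)n+1$ and $|V_j| \ge q-1$ for all~$j$. Assume that every continuous map $\Ind(G) \longrightarrow \R^{n-1}$ has a $q$-fold point. Then for every simple path $P$ with vertices in~$V$, the graph $G \cup P$ has an almost fair splitting by $q$ independent sets.
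\end{theorem}

\begin{proof}
Number the vertices $1, \dots, N$ so that every edge of $P$ joins consecutive integers, and take $f$ from Lemma~\ref{lem:runs} with $d = n-m-1$. Let $k_j = \lfloor \frac{|V_j|+1}{q} \rfloor \ge 1$, and choose $U_j \subset V_j$ of size $qk_j-1$. Let $g_j(x)$ be the $k_j$th largest of the coordinates $x(v)$ with $v \in U_j$, counted with multiplicity. This continuous function vanishes exactly when the support of $x$ has fewer than $k_j$ vertices in~$U_j$.

The map $(f, g_1, \dots, g_m) \colon \Ind(G) \longrightarrow \R^{n-1}$ takes a common value at some points $x_1, \dots, x_q$ with pairwise disjoint supports $S_1, \dots, S_q$. Put $S = \bigcup_i S_i$, and let $\rho$ be the number of runs. Since $|U_j| < qk_j$, we have $g_j(x_i) = 0$ for some~$i$, and hence for all~$i$. Thus $|S_i \cap U_j| \le k_j-1$ for all $i$ and~$j$, and $|U_j \setminus S| \ge q-1$. It follows that
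\[
(q-1)(n-m)+1 \le \rho \le |S| \le |V| - \sum_{j=1}^m |U_j \setminus S| \le (q-1)(n-m)+1,
\]
so equality holds throughout. Since $\rho = |S|$, every run is a single vertex, and so the $S_i$ are independent in $P$ as well as in~$G$. The last two equalities show that $S$ misses exactly $q-1$ vertices of each $U_j$ and no other vertices. This forces $|S_i \cap U_j| = k_j-1$ for all $i$ and~$j$, so the splitting is almost fair.
\end{proof}

\section{A consequence of the main result}
\label{sec:consequences}

Theorem~\ref{thm:main} needs only the statement of an affine Tverberg-type theorem, however that theorem was proved. We give one example. Write $N(v)$ and $N^2(v)$ for the numbers of vertices at distance exactly one and exactly two from~$v$.

\begin{theorem}[{Engstr\"om~\cite[Theorem~3.7]{engstrom}}]
\label{thm:engstrom}
Let $q$ be a prime power and $n \ge 2$. Let $G$ be a graph on a set $V$ of $(q-1)n+1$ vertices, all of which satisfy $2N(v) + N^2(v) < q$. Then for every continuous map $\Delta^V \longrightarrow \R^{n-1}$ there are $q$ pairwise disjoint faces, each independent in~$G$, whose images have a common point.
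\end{theorem}

For such graphs Black et al.\ obtain almost fair splittings, under lower bounds on $|V|$ and the~$|V_j|$; see~\cite[Theorem~5.3(a)]{BCFPS}. If no path is added, more is true.

\begin{theorem}
\label{thm:sparse}
Let $q$ be a prime power, and let $G$ be a graph in which $2N(v) + N^2(v) < q$ for all~$v$. Then every partition of the vertex set of $G$ has a balanced fair splitting by $q$ independent sets.
\end{theorem}

\begin{proof}
Add isolated vertices, forming a new part, until there are $(q-1)n+1$ vertices for some $n \ge 2$. Affine maps on the independence complex extend to the whole simplex, so Theorem~\ref{thm:engstrom} supplies the hypothesis of Theorem~\ref{thm:main}. Apply the latter and discard the new vertices.
\end{proof}

If $G$ has maximum degree $\Delta$ and $q \ge 3\Delta-1$, this conclusion also follows from Haxell's bound on the strong chromatic number~\cite{haxell}. A recent preprint of M.~Blagojevi\'c and P.~Blagojevi\'c~\cite{BB} establishes the affine hypothesis of Theorem~\ref{thm:main} for many graphs when $q$ is not a prime power.

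\section{Concluding remark}
\label{sec:rem}

\begin{remark}
The only property of the independent sets of $G$ used in Sections~\ref{sec:prel} and~\ref{sec:main} is that they are closed under taking subsets. Hence Theorem~\ref{thm:main} holds for any simplicial complex on $V$ in place of~$\Ind(G)$, with faces in place of independent sets. This recovers the generalization in~\cite[Section~8]{BCFPS}, again with a balanced fair splitting.
\end{remark}

\end{document}
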